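\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pubs}{\mathcal{P}}
\newcommand{\blocks}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\credit}{\varphi}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\EQUAL}{\textup{\textsc{Equal}}}
\newcommand{\PROV}{\textup{\textsc{Provenance}}}
\newcommand{\COMPL}{\textup{\textsc{Completer}}}
\newcommand{\vlin}{v_{\mathrm{lin}}}
\newcommand{\vprov}{v_{\mathrm{prov}}}
\newcommand{\vall}{v_{\mathrm{all}}}
\newcommand{\rnd}{\mathrm{rand}}
\newcommand{\chr}{\mathrm{chron}}

\title{\bfseries One Count, Three Rules:\\[0.2em]
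A Simpler Proof of the Shapley Representation\\ of Block-Level Publisher Payments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{mobius2026} study three ways to pay publishers for the facts cited in an AI-generated answer: equal sharing, payment for first publication, and payment for completing the answer. Their main theoretical result is that all three come from one model of a reader and that each is a Shapley value. They prove it in five separate arguments, two of which use the Shapley axioms.

We derive the whole result from one count and one limit. The count handles first publication, with ties allowed, and computes the reader's payment and the Shapley value together. Equal sharing then needs no calculation of its own, because it is the case in which all timestamps tie. The proof uses no axioms and no outside results. It also covers tied publication times, which the original payment rule allows but the original proofs do not treat.
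\end{abstract}

\section{Introduction}
\label{sec:intro}

An AI assistant that answers a question about the news draws on facts that many outlets have reported. A marketplace that pays for those facts must decide what each outlet is owed. \citet{mobius2026} propose to break articles into \emph{blocks}, each a single fact or comment, and to record who published each block and when. They compare three rules. \EQUAL{} shares a block's value among all its publishers, \PROV{} reserves it for the earliest, and \COMPL{} pays for being the one who finishes the answer.

Their main theoretical result, stated as their Propositions~1--5, puts these rules on a common footing. A reader goes through the sources and pays each one for the utility it adds. Suitable choices of her reading order and her utility produce the three rules, and each rule is also the Shapley value of a cooperative game.

How many of the five propositions need an argument of their own? The original proofs treat random and chronological reading as two different cases. But a chronological reader must do something when articles appear at the same moment. Suppose she settles all such ties with one lottery over publishers. If every article appears at once, only the lottery remains, and she is the random reader. The chronological case therefore contains the random one.

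This paper makes two contributions:

\paragraph{Contribution 1: One count in place of four arguments.}
We count the blocks for which a given publisher wins the lottery among the earliest filers. Up to normalization, this number is both the reader's payment and the publisher's marginal contribution to a game, and its mean is the \PROV{} share. Setting all times equal turns these statements into the ones about \EQUAL{}. The fifth proposition is a limit in a finite sum. The complete proof is the three short paragraphs that open Appendix~\ref{app:proofs}.

\paragraph{Contribution 2: The provenance rule with ties.}
\PROV{} is defined to share a block among tied first publishers, and ties matter in the data of \citet{mobius2026}, where many timestamps record only a date. The original proofs, however, assume one first publisher per block. Ours does not, and it is this extra generality that lets \EQUAL{} follow as a special case.

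\paragraph{Roadmap}
Section~\ref{sec:literature} credits earlier work. Section~\ref{sec:mechanism} sets up the model, states the results, and compares the two proofs. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} gives the proofs, and Appendix~\ref{app:robustness} examines other ways to define chronological order.

\section{Related literature}
\label{sec:literature}

The three rules, the reading model, the three games and the result we reprove are all due to \citet{mobius2026}. Our tools are standard and come from three lines of work.

\paragraph{Random-Order Values.}
The description of the Shapley value as an expected marginal contribution goes back to \citet{shapley1953}. \citet{weber1988} studies general distributions over arrival orders. \citet{kalai1987} allow players to be ranked in priority classes, with a random order inside each class. Our chronological reader uses the same device, except that priority attaches to articles, so one publisher may appear at several times.

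\paragraph{Coverage Games.}
The Shapley representation of equal sharing is known in many forms. \citet{ginsburgh2003} obtain the equal-division formula for museum passes, and \citet[Appendix~D]{patel2025} give it for general coverage games in the setting of generative search. The calculation we use, that each member of a $k$-element set comes first with probability $1/k$, is used for coverage games by \citet{michalak2013} and \citet{istrate2019}. It also appears in the proof of Proposition~1 of \citet{mobius2026}. These are the arguments closest to ours, and we claim no novelty for the calculation. What we add is to perform it on the set of \emph{earliest} publishers, with one permutation serving as both the reader's tie-break and the Shapley order, so that it settles four propositions at once.

\paragraph{Skill Games.}
The game behind \COMPL{} is a single-task coalitional skill game, with blocks as the skills. \citet{bachrach2013} study the computation of solution concepts in such games.

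\section{Credit Attribution Methods}
\label{sec:mechanism}

This section recalls the rules and the reading model. It then states the main result as three propositions, one for each rule.

\subsection{The three rules and their games}
\label{sec:rules}

An answer cites a set $\blocks$ of $n\ge1$ blocks. There is a finite set $\pubs$ of publishers and a finite set of articles. Each article has a publisher and a publication time, and carries some of the blocks. Let $P_b\neq\emptyset$ be the set of publishers with an article carrying $b$. For $p\in P_b$, let $t_{p,b}$ be the time of the earliest such article by $p$. The \emph{first filers} of $b$ form the nonempty set
\[
F_b=\operatorname*{arg\,min}_{p\in P_b}t_{p,b}.
\]

Throughout, $\sigma$ is a uniformly random ordering of $\pubs$, and $S_p$ is the set of publishers that precede $p$ in $\sigma$. The \emph{Shapley value} of a game $v:2^{\pubs}\to\mathbb{R}$ is
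\begin{equation}
\Sh_p(v)=\E\bigl[v(S_p\cup\{p\})-v(S_p)\bigr].
\label{eq:shapley}
\end{equation}
Each rule divides one unit of value and is paired with a game.

\begin{description}
\item[\EQUAL{}.] All publishers of a block share it. The game measures how much of the answer a coalition carries:
\[
\credit^{\EQUAL}_p=\frac1n\sum_{b:\,p\in P_b}\frac1{|P_b|},
\qquad
\vlin(S)=\frac1n\bigl|\{b: S\cap P_b\neq\emptyset\}\bigr|.
\]
\item[\PROV{}.] Only the first filers share a block. The game measures how much of the answer a coalition filed first:
\[
\credit^{\PROV}_p=\frac1n\sum_{b:\,p\in F_b}\frac1{|F_b|},
\qquad
\vprov(S)=\frac1n\bigl|\{b: S\cap F_b\neq\emptyset\}\bigr|.
\]
\item[\COMPL{}.] This rule is a Shapley value by definition. The game asks whether a coalition carries the entire answer:
\[
\credit^{\COMPL}_p=\Sh_p(\vall),
\qquad
\vall(S)=\one\{\vlin(S)=1\}.
\]
\end{description}

\noindent
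\citet{mobius2026} define $\vprov$ when every $F_b$ is a singleton, and in that case the definition above is theirs.

\subsection{The Reading Model}
\label{sec:readingmodel}

A reader takes the articles one at a time. Once she has seen a fraction $x$ of the $n$ blocks, her utility is $x^{\alpha}$, where $\alpha\ge1$. After each article she pays its publisher the amount by which her utility rose. A publisher's credit is its expected total payment. We consider two reading orders.

\begin{description}
\item[Random order.] She sorts the articles by their publishers' positions in $\sigma$. We write $\credit^{\rnd,\alpha}_p$ for the credit of $p$.\footnote{It makes no difference whether publishers that carry no cited block are included. Their articles add no utility, and $\sigma$ induces a uniform ordering of the other publishers.}
\item[Chronological order.] She sorts the articles by time, and sorts simultaneous articles by their publishers' positions in $\sigma$. We write $\credit^{\chr,\alpha}_p$ for the credit of $p$.
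\end{description}

\noindent
In either order, articles that remain tied have the same publisher and are read consecutively. Their payments add up to the rise in utility across the group, so their internal order is irrelevant.

\subsection{Varying the order}
\label{sec:order}

Take $\alpha=1$, so that each block earns $1/n$ when the reader first meets it. The chronological reader pays this amount to the member of $F_b$ that comes first in $\sigma$. When a coalition is assembled in the order $\sigma$, that same publisher is the one whose arrival makes $b$ count toward $\vprov$.

\begin{proposition}[Chronological reading gives the provenance rule, a Shapley value]
\label{prop:chrono}
For any publication times, tied or not, and every publisher $p$,
\[
\credit^{\chr,1}_p=\Sh_p(\vprov)=\credit^{\PROV}_p .
\]
\end{proposition}

\noindent
Now give all articles the same timestamp. Every publisher of a block becomes a first filer, and Proposition~\ref{prop:chrono} reads as follows.

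\begin{proposition}[Random reading gives the equal split, a Shapley value]
\label{prop:random}
For every publisher $p$,
\[
\credit^{\rnd,1}_p=\Sh_p(\vlin)=\credit^{\EQUAL}_p .
\]
\end{proposition}

\subsection{Varying the utility}
\label{sec:utility}

Keep the order random and let $\alpha$ grow. After reading the publishers in $S$, the reader has utility $\vlin(S)^{\alpha}$. This vanishes in the limit unless $S$ carries the whole answer.

\begin{proposition}[Random reading gives the completer rule in the limit]
\label{prop:complete}
For every publisher $p$,
\[
\lim_{\alpha\to\infty}\credit^{\rnd,\alpha}_p=\Sh_p(\vall)=\credit^{\COMPL}_p .
\]
\end{proposition}

\subsection{Connection to the original proof}
\label{sec:comparison}

Table~\ref{tab:compare} locates each of the five original propositions among ours. No hypothesis has been added. The two statements about \PROV{} now hold with ties, and Appendix~\ref{app:robustness} checks that they reduce to the original ones without ties.

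\begin{table}[ht]
\centering\small
\caption{The five propositions of \citet{mobius2026} and how each is proved.}
\label{tab:compare}
\begin{tabular}{@{}p{0.29\textwidth}p{0.36\textwidth}p{0.27\textwidth}@{}}
\toprule
Original statement & Original argument & Argument here\\
\midrule
1.\ Random order gives \EQUAL{} & First-arrival calculation on $P_b$ & Equal timestamps (Proposition~\ref{prop:random})\\
\addlinespace
2.\ Chronological order gives \PROV{} & The calculation repeated for a fixed order, without ties & The count (Proposition~\ref{prop:chrono})\\
\addlinespace
3.\ The limit is \COMPL{} & Limit of increments, matched with the completing publisher & $\vlin^{\alpha}\to\vall$ (Proposition~\ref{prop:complete})\\
\addlinespace
4.\ \EQUAL{} is $\Sh(\vlin)$ & One game per block; null player, symmetry, efficiency, additivity & Same step as row 1\\
\addlinespace
5.\ \PROV{} is $\Sh(\vprov)$ & Dictator games, without ties; null player, efficiency, additivity & Same step as row 2\\
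\bottomrule
\end{tabular}
\end{table}

The original proofs are already elementary, so the saving lies in how many arguments are needed and what they rely on. The first-arrival calculation for coverage games, cited in Section~\ref{sec:literature}, would merge rows 1 and 4 but leave the chronological statements to be proved separately. Starting from the chronological case with ties removes that second task. In row 3 we use the same limit as the original proof, taken on the game so that the completing publisher need not be identified.

\section{Conclusion}
\label{sec:conclusion}

Equal sharing is the first-publication rule applied to timestamps that distinguish no one. The same substitution carries the chronological reader to the random reader and the provenance game to the coverage game. Four of the five propositions of \citet{mobius2026} are therefore one identity, and the fifth follows from the definition of the Shapley value by taking a limit.

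\appendix
\section{Proofs}
\label{app:proofs}

\subsection*{Proposition~\ref{prop:chrono}}

Say that $p$ \emph{wins} block $b$ if $p$ is the first member of $F_b$ in $\sigma$, and let $N_p$ be the number of blocks $p$ wins. The reader sorts by time and then by $\sigma$, so she first meets each block in an article by its winner. She therefore pays $p$ exactly $N_p/n$. Also, $p$ wins $b$ if and only if $S_p\cup\{p\}$ meets $F_b$ and $S_p$ does not, so $\vprov(S_p\cup\{p\})-\vprov(S_p)=N_p/n$. The members of $F_b$ are equally likely to win $b$, so taking expectations gives
\[
\credit^{\chr,1}_p=\Sh_p(\vprov)=\frac{\E[N_p]}{n}
=\frac1n\sum_{b:\,p\in F_b}\frac1{|F_b|}=\credit^{\PROV}_p .
\tag*{\qedsymbol}
\]

\subsection*{Proposition~\ref{prop:random}}

None of the three quantities depends on publication times, so set all times to $0$. Then the chronological order is the random order, and $F_b=P_b$ for every $b$. Hence $\vprov=\vlin$ and $\credit^{\PROV}=\credit^{\EQUAL}$, and the claim is Proposition~\ref{prop:chrono}. \qed

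\subsection*{Proposition~\ref{prop:complete}}

In the random order, the articles of $p$ raise the reader's utility from $\vlin(S_p)^{\alpha}$ to $\vlin(S_p\cup\{p\})^{\alpha}$, so $\credit^{\rnd,\alpha}_p=\Sh_p(\vlin^{\alpha})$. Since $0\le\vlin\le1$, we have $\vlin(S)^{\alpha}\to\vall(S)$ for every $S$. The expectation in \eqref{eq:shapley} is a finite sum, so $\Sh_p(\vlin^{\alpha})\to\Sh_p(\vall)$. \qed

\begin{remark}
The only probabilistic fact used is that each member of a set is equally likely to be its first member in a uniform ordering. This is the case $n=1$ of Proposition~\ref{prop:random}, so every proof of the result must establish at least this much.
\end{remark}

\begin{remark}
\citet{mobius2026} estimate \COMPL{} by sampling and describe it as having no closed form. Although we do not need it, routine inclusion--exclusion gives an exact formula. For $T\subseteq\blocks$ put $P_T=\bigcup_{b\in T}P_b$. Then
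\[
\vall(S)=\prod_{b\in\blocks}\bigl(1-\one\{S\cap P_b=\emptyset\}\bigr)
=\sum_{T\subseteq\blocks}(-1)^{|T|}\,\one\{S\cap P_T=\emptyset\}.
\]
When $p$ joins $S_p$, the indicator for $T$ falls by one if $p$ is the first member of $P_T$ in $\sigma$, and is otherwise unchanged. Therefore
\[
\credit^{\COMPL}_p=\sum_{T\subseteq\blocks:\ p\in P_T}\frac{(-1)^{|T|+1}}{|P_T|}.
\]
The sum has fewer than $2^n$ terms however many publishers there are, so it is practical for answers that cite few blocks.
\end{remark}

\section{Robustness}
\label{app:robustness}

\citet{mobius2026} describe chronological order as an order of articles in their main text and as an order of publishers in their appendix. We check that both versions are covered, and then show why some convention like ours is needed in general. Nothing here is used in Appendix~\ref{app:proofs}.

\subsection{A single first filer per block}

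Suppose that $F_b=\{f_b\}$ for every $b$, as in the original proofs. Fix any list of the articles in which the first article carrying each block $b$ belongs to $f_b$. Every list sorted by time has this property. So does every publisher-by-publisher list in which $f_b$ precedes the rest of $P_b$ for each $b$, which is the property the original appendix uses.

Replace each article's time by its position in the list. This leaves every $F_b$ unchanged and makes our chronological order equal to the list, whatever $\sigma$ is. By Proposition~\ref{prop:chrono}, reading the fixed list with linear utility gives \PROV{}.

\subsection{Interleaved articles and tied times}

A fixed order of publishers does not always give \PROV{}. Let $A$ file block $b_1$ at time $1$ and block $b_2$ at time $4$, and let $B$ file $b_2$ at time $2$ and $b_1$ at time $3$. \PROV{} pays each publisher $1/2$. A reader who finishes one publisher before starting the other pays everything to the first. Chronological order must therefore refer to articles.

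With ties, a fixed order of articles can fail too. Take a single block, carried by two articles from $A$ and one from $B$, all filed at the same time. \PROV{} again pays each publisher $1/2$, while any fixed order pays everything to one of them. Shuffling the three articles uniformly also fails, since it pays $A$ an expected $2/3$. Breaking ties by a lottery over publishers gives the correct shares here and, by Proposition~\ref{prop:chrono}, in every instance.

\end{document}
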